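# RENORMALIZATION FIXED POINTS FOR LORENZ MAPS OF MONOTONE TYPE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the renormalization operator of monotone type $(a,b)$ on Lorenz maps with critical exponent $\rho>1$. We prove that it has an analytic fixed point whenever $\min(a,b)\ge\rho-1$, and that it has no fixed point if $\min(a,b)<\rho-1$ and $\max(a,b)$ is large. For all but finitely many types in the first range, we show that the fixed point is hyperbolic and we count its unstable eigenvalues. In particular, every monotone type has a fixed point if and only if $\rho\le2$.

## 1. INTRODUCTION

Universality in one-dimensional dynamics is explained by hyperbolic fixed points of renormalization operators. For unimodal maps there is a fixed point for every combinatorial type and every critical exponent $\rho>1$ (see [7]). The same has been expected of Lorenz maps, the interval maps with one discontinuity which arise from return maps of Lorenz flows. This paper shows, for the monotone types $(a,b)$, that the expectation is right when $\rho\le2$ and wrong when $\rho>2$.

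Winckler [11] gave a computer assisted proof that there is a hyperbolic fixed point of type $(1,2)$ for $\rho=2$. Gaidashev and Winckler [6] proved existence for this type and all $\rho>1$. Martens and Winckler [9] found fixed and periodic points when one of $a,b$ lies between $\lfloor\rho\rfloor$ and $\lfloor2\rho-1\rfloor$ and the other is large. Gaidashev [4] found them for large $\rho$, with $a$ and $b$ in a window roughly between $\rho$ and $2\rho$. For $a$ and $b$ both large, Martens and Winckler [10] constructed fixed points with at least three unstable directions, and conjectured that they are hyperbolic with exactly three. Complex bounds are studied in [5], and a numerical survey is given in [12]. Apart from the symmetric types $a=b$, which are related to unimodal maps, we know of no proof of hyperbolicity other than that of [11], and of no earlier non-existence result.

Our main result identifies $\min(a,b)=\rho-1$ as the threshold for existence, and proves hyperbolicity for all but finitely many types at or above it. No computer estimates are used. The existence proof follows Epstein's method [3], which applies Schauder's theorem to linearizers in a class of Pick functions; that method was first used for Lorenz maps in [6]. The proof of hyperbolicity builds on the observation of [9, 10] that renormalization is almost finite dimensional when a return time is long.

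In Section 2 we state the main theorem, and in Section 3 we draw some consequences. Section 4 outlines the method and Section 5 sets up the fixed point equations. The three parts of the theorem are proved in Sections 6, 7 and 8.

## 2. STATEMENT OF THE MAIN RESULT

The critical exponent $\rho>1$ is fixed throughout.

**Definition 2.1.** A *Lorenz map* on $[l,r]$, where $l<0<r$, is a map $f:[l,r]\setminus\{0\}\to[l,r]$ of the form
$$f(x)=\varphi_0(|x|^\rho)\quad(x<0),\qquad f(x)=\varphi_1(x^\rho)\quad(x>0).$$
Here $\varphi_0$ and $\varphi_1$ are $C^3$ diffeomorphisms of $[0,|l|^\rho]$ and $[0,r^\rho]$ onto their images, with $\varphi_0(0)=r$ and $\varphi_1(0)=l$.

**Definition 2.2.** Let $a,b\ge1$. The map $f$ is *renormalizable of type $(a,b)$* if there are $l<l'<0<r'<r$ such that, with $C_-=[l',0)$ and $C_+=(0,r']$,
$$f^j(C_-)\subset(r',r]\quad(1\le j\le a),\qquad f^j(C_+)\subset[l,l')\quad(1\le j\le b),$$
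and $\tilde f=(f^{a+1}|_{C_-},f^{b+1}|_{C_+})$ is a Lorenz map on $[l',r']$. Its *renormalization* is
$$\mathcal R_{a,b}f(x)=\lambda^{-1}\tilde f(\lambda x),\qquad\lambda=l'/l.$$

In the notation of [11] this is the type given by the words $01^a$ and $10^b$. Such types are called *monotone*.

**Definition 2.3.** A *Pick function* on an open interval $J$ is a non-constant real function on $J$ which extends holomorphically to $J\cup(\mathbb C\setminus\mathbb R)$ and maps the upper half-plane into itself. A Lorenz map is of *Epstein class* if $\varphi_1^{-1}$ and $-\varphi_0^{-1}$ are restrictions of Pick functions. Such maps have analytic $\varphi_0,\varphi_1$.

*Remark* 2.4. Near the fixed points of part (3) below, $\mathcal R_{a,b}$ is an analytic operator with compact derivative on a Banach manifold of analytic Lorenz maps (Section 8.1). A fixed point is *hyperbolic* if the derivative has no eigenvalue of modulus one. Eigenvalues are counted with algebraic multiplicity.

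The following statement is a part of the Lorenz Renormalization Conjecture of [12]. It is also what the horseshoe conjecture [11, Conjecture 2.10] predicts for stationary combinatorics.

**Conjecture 2.5.** *For every $\rho>1$, and every type for which infinitely renormalizable maps exist, there is a hyperbolic renormalization fixed point of that type.*

**Theorem 2.6** (Main Theorem). *For every $\rho>1$ there is $N=N(\rho)$ such that the following hold.*

1. *If $\min(a,b)\ge\rho-1$, then $\mathcal R_{a,b}$ has a fixed point of Epstein class.*
2. *If $\min(a,b)<\rho-1$ and $\max(a,b)\ge N$, then $\mathcal R_{a,b}$ has no fixed point, even among $C^3$ Lorenz maps.*
3. *If $\min(a,b)\ge\rho-1$ and $\max(a,b)\ge N$, then every fixed point of $\mathcal R_{a,b}$ of Epstein class is hyperbolic. It has exactly two unstable eigenvalues if $\min(a,b)<2\rho-1$, and exactly three otherwise.*

*Proof.* See Sections 6, 7 and 8, respectively. □

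For each $\rho$ the theorem decides existence for all but finitely many monotone types. We do not compute $N$ and we do not prove uniqueness. Thus hyperbolicity of the particular fixed point of [11] is not reproved here, nor is the result of [6] for $\rho>2$.

## 3. CONSEQUENCES OF THE MAIN RESULT

**Corollary 3.1** (Threshold). *Every monotone type has a fixed point if and only if $\rho\le2$. In that case all but finitely many monotone types have a hyperbolic fixed point.*

*Proof.* The inequality $\min(a,b)\ge\rho-1$ holds for all types exactly when $\rho\le2$. □

**Corollary 3.2** (Invariant manifolds). *A fixed point as in Theorem 2.6(3) has a local unstable manifold of dimension two if $\min(a,b)<2\rho-1$, and of dimension three otherwise. It has a local stable manifold of the same codimension, consisting of infinitely renormalizable maps whose renormalizations converge to it exponentially fast.*

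*Proof.* Apply the stable and unstable manifold theorem. □

For analytic maps this gives the hyperbolicity and the unstable dimension conjectured in [10]. The change of dimension near $2\rho-1$ agrees with the numerical observations of [12].

**Corollary 3.3** (Missing fixed points). *For every $\rho>2$, Conjecture 2.5 fails for $C^3$ Lorenz maps, and hence for analytic ones.*

*Proof.* There are infinitely renormalizable maps of every stationary monotone type, by the full family theorem of [8]. The types $(a,1)$ with $a\ge N$ have no fixed point. □

The conjecture in [12] is posed for $C^2$ maps. We make no claim about fixed points which are not $C^3$.

## 4. OUTLINE OF THE PROOF

**4.1. Method of proof.** At a fixed point, $\varphi_0^{-1}$ and $\varphi_1^{-1}$ linearize two contractions, and both multipliers must equal $\lambda^\rho$. We balance the multipliers by varying $\lambda$ and $k=|l|/r$. When $k$ is small compared with $\lambda$, the multiplier belonging to the word $10^b$ is less than $\lambda^{b+1}$. This is what existence requires if $b+1\ge\rho$. Conversely, at a fixed point with $a$ large and $k\le\lambda$, that multiplier is at least $\lambda^{b+1+o(1)}$. This is impossible if $b+1<\rho$. For hyperbolicity we compare the derivative of renormalization with an explicit operator of rank four or five.

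**4.2. Distortion estimates.** Let $\mathcal S(J)$ be the set of $C^3$ maps $F$ on an open interval $J$ with $F'>0$ and Schwarzian derivative $SF\ge0$. Both $\mathcal S$ and the Pick class are closed under composition and under $F(x)\mapsto-F(-x)$. Both contain $x^{1/\rho}$ on $(0,\infty)$ and the increasing Möbius maps. The next lemma is standard. Infinite endpoints are allowed.

**Lemma 4.1.** *Let $F\in\mathcal S(A,B)$ and $x\in(A,B)$.*

1. $-2/(x-A)\le F''(x)/F'(x)\le2/(B-x)$.
2. *If $F$ maps into $(A',B')$, then*
$$F'(x)\Big(\frac1{F(x)-A'}+\frac1{B'-F(x)}\Big)\le\frac1{x-A}+\frac1{B-x}.$$
3. *If $F(x_0)=0$ and $x_0<x$, then*
$$\frac1{x-x_0}-\frac1{x-A}\le\frac{F'(x)}{F(x)}\le\frac1{x-x_0}+\frac1{B-x}.$$

*Proof.* The function $h=(F')^{-1/2}$ is positive and concave, which gives (1). For (2), bound $h$ above by its tangent at $x$ and integrate $h^{-2}$ over $(A,x)$ and $(x,B)$. The upper bound in (3) is (2) on $(x_0,B)$. For the lower bound, integrate $h^{-2}$ over $(x_0,x)$ using $h(t)\ge h(x)(t-A)/(x-A)$. □

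We also use two classical facts about a Pick function $F$ on $(A,B)$; see [2] and [1, Ch. VI].

- **(P1)** If $A<0<B$, then $F(z)=F(0)+\int z(1-tz)^{-1}\,d\varrho(t)$ for a finite positive measure $\varrho$ on $[1/A,1/B]$. Hence $F\in\mathcal S(A,B)$. If $(A,B)\supset(-R,R)$, then $F''/F'=O(1/R)$ on $|z|\le R/4$.
- **(P2)** If $J\subset(A,B)$ is an interval, then $F$ maps the disc with diameter $J$ into the disc with diameter $F(J)$.

## 5. THE FIXED POINT EQUATIONS

**5.1. Changing coordinates.** We work with $U=\varphi_1^{-1}$ and $V=\varphi_0^{-1}$, so that the inverse branches of $f$ are $P=U^{1/\rho}$ and $Q=-V^{1/\rho}$. Given $\lambda\in(0,1)$ and $l<0<r$, put $I=(l/\lambda,r/\lambda)$ and $k=|l|/r$.

**Definition 5.1.** A pair $(U,V)$ with $U,-V\in\mathcal S(I)$ and $U(l)=V(r)=0$ is *admissible* if the maps $P$ on $(l,r/\lambda)$ and $Q$ on $(l/\lambda,r)$ take values in $I$, and
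$$P^a(\lambda r)=r,\qquad Q^b(\lambda l)=l.$$
We then put
$$G(x)=P^a(\lambda x),\quad H(x)=Q^b(\lambda x),\quad\mu=G'(r),\quad\nu=H'(l).$$
An admissible pair is a *solution* if
$$V\circ G=\lambda^\rho V,\qquad U\circ H=\lambda^\rho U.\tag{5.1}$$

A solution has $\mu=\nu=\lambda^\rho$, $Q\circ G=\lambda Q$ and $P\circ H=\lambda P$. The reflection $x\mapsto-x$ interchanges $(U,P,G,a,\mu,k)$ with $(V,Q,H,b,\nu,1/k)$. This is what we mean by "symmetry".

The map $G\in\mathcal S(l/\lambda,r/\lambda^2)$ sends its domain into $(0,r/\lambda)$. By Lemma 4.1(2) it strictly contracts the hyperbolic metric of its domain. So $\mu<1$, and $r$ attracts the whole domain. The *linearizer* $\lim\mu^{-n}(G^n-r)$ is $C^3$ with Schwarzian derivative $\sum_n(SG\circ G^n)((G^n)')^2\ge0$, and it is a Pick function if $G$ is. Any solution of $V\circ G=\mu V$ which is differentiable at $r$ is a multiple of it. Therefore solutions extend so that
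$$-V\in\mathcal S(l/\lambda,r/\lambda^2),\qquad U\in\mathcal S(l/\lambda^2,r/\lambda),\tag{5.2}$$
and the same holds in the Pick class.

**5.2. Bounds on the multipliers.** Let
$$\kappa(t)=\frac{1-t^\rho}{\rho(1-t)},\qquad\omega(x)=\frac{xP'(x)}{P(x)}=\frac{xU'(x)}{\rho U(x)},\qquad x_j=P^j(\lambda r),\qquad z_j=P^j(0).$$
The function $\kappa$ increases from $1/\rho$ to $1$ on $[0,1)$. The orbit $x_j$ is monotone, so $\lambda r=x_0<\dots<x_a=r$. Moreover $\mu=\prod_{j<a}\omega(x_j)$.

**Lemma 5.2.** *For every admissible pair,*
$$\mu\le\frac{\kappa(\lambda)^a}{1+\lambda}\min\big\{1,\ \lambda(\lambda+1/k)^a\big\},\qquad\mu\ge\lambda\Big(\frac{(1-\lambda)k}{3\rho(1+k)(k+\lambda)}\Big)^a.$$
*The same bounds hold for $\nu$, with $(a,k)$ replaced by $(b,1/k)$.*

*Proof.* Rescale so that $r=1$. Since $U$ maps $(-k,1/\lambda)$ into $(0,\lambda^{-\rho})$, Lemma 4.1(2) gives
$$\omega(x)\le\kappa(\lambda P(x))\cdot\frac{1-\lambda P(x)}{1-\lambda x}\cdot\frac{x(1+\lambda k)}{x+k},\qquad0<x<1/\lambda.\tag{5.3}$$
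The last factor is at most $\min\{1,x(\lambda+1/k)\}$. Multiply over $x_0,\dots,x_{a-1}$. The middle factors telescope to $1/(1+\lambda)$, and $\prod_{j<a}x_j\le\lambda$. This proves the upper bound.

Lemma 4.1(3) gives
$$\omega(x)\ge\frac{x}{x+k}\cdot\frac{(1-\lambda)k}{\rho(k+\lambda)}\qquad(0<x\le1).$$
Integrating its upper bound over $[\lambda,1]$ gives $U(1)/U(\lambda)\le2(1+k)/k$. Since $U(1)\ge U(x_{a-1})=1$, we get $x_1\ge x_1^\rho\ge k/(2+2k)$. Thus $x_j/(x_j+k)\ge1/(3+3k)$ for $j\ge1$, while $x_0/(x_0+k)\ge\lambda/(1+k)$. The lower bound follows. □

Define $\lambda_1\in(0,1)$ by $\lambda_1^\rho(1+\lambda_1)=1$.

**Corollary 5.3.** *For every solution, $\lambda<\lambda_1$ and $\lambda^\rho\le\kappa(\lambda_1)^a$. Moreover*
$$\lambda^{(\rho-1)/a}\le\lambda+1/k,\qquad\lambda^{(\rho-1)/b}\le\kappa(\lambda)(\lambda+k).$$
*If $a$ is large, depending only on $\rho$, then $\min(k,1)\le24\rho\,\lambda^{(\rho-1)/b}$.*

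*Proof.* The upper bounds of Lemma 5.2 give all but the last statement. For large $a$ we have $\lambda\le1/2$. We also have $\lambda k\le1$, since otherwise $\lambda^{\rho-1}\le(2\lambda)^a$. The lower bound then gives $\nu\ge\lambda(\min(k,1)/(24\rho))^b$. □

**5.3. Solutions and fixed points.**

**Proposition 5.4.** *Every solution satisfies $P(\lambda l)>\lambda r$ and $Q(\lambda r)<\lambda l$. It defines a fixed point of $\mathcal R_{a,b}$ whose inverse branches are $P$ and $Q$.*

*Proof.* We have $P(l)=0>l$ and $P(r)>P(x_{a-1})=r$. By (5.3), $P'<1$ at every fixed point of $P$. Hence $P(x)>x$ on $[l,r]$, and by symmetry $Q(x)<x$ there.

Let $z=P(\lambda l)$ and suppose $z\le\lambda r$. Then $P(Q^b(z))=\lambda P(z/\lambda)>z$. On the other hand
$$l<Q^b(z)\le Q(z)\le Q(P^a(\lambda l))=\lambda Q(l)<\lambda l,$$
so $P(Q^b(z))<z$. This contradiction proves the first inequality, and the second follows by symmetry.

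Put $f=Q^{-1}$ on $[l,0)$ and $f=P^{-1}$ on $(0,r]$. This is a Lorenz map, because $f(l)=Q^{b-1}(\lambda l)$ and $f(r)=x_{a-1}$ lie in $[l,r]$. Let $x\in[l,0)$ and $y=f(x)$. Then $\lambda x=Q(P^a(\lambda y))$, so
$$f^j(\lambda x)=P^{a+1-j}(\lambda y)\qquad(1\le j\le a+1).$$
For $j\le a$ this point lies in $[P(\lambda l),r)\subset(\lambda r,r)$, and for $j=a+1$ it equals $\lambda f(x)$. The right branch is symmetric. □

**Proposition 5.5.** *Every fixed point of $\mathcal R_{a,b}$ comes from a solution. If it is of Epstein class, then $U$ and $-V$ are Pick functions on the intervals in (5.2).*

*Proof.* We first show that $S\varphi_0,S\varphi_1\le0$. Write $Sf(x)=\Sigma(x)-(\rho^2-1)/(2x^2)$. Then $\Sigma(x)=\rho^2|x|^{2\rho-2}S\varphi_i(|x|^\rho)$ is bounded.

Apply the chain rule to $f(x)=\lambda^{-1}f^n(\lambda x)$, where $n=a+1$ for $x<0$ and $n=b+1$ for $x>0$. The singular part of the term $j=0$ cancels that of $Sf(x)$. The other singular parts are negative. So
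$$\Sigma(x)<\sum_{j=0}^{n-1}\Sigma(f^j(\lambda x))\,\big(\lambda(f^j)'(\lambda x)\big)^2.$$
With $\Sigma^+=\max(\Sigma,0)$ it follows that
$$\sqrt{\Sigma^+(x)}\le\sum_{j=0}^{n-1}\sqrt{\Sigma^+(f^j(\lambda x))}\;\lambda(f^j)'(\lambda x),$$
with strict inequality where $\Sigma(x)>0$. The intervals $f^j(C_-)$, $0\le j\le a$, and $f^j(C_+)$, $0\le j\le b$, are pairwise disjoint: those on the same side of $0$ have different entry times to $[l',r']$. Integrating over $[l,r]$ therefore gives $\int\sqrt{\Sigma^+}<\int\sqrt{\Sigma^+}$, unless $\Sigma^+\equiv0$.

Thus $U$ on $[l,f(r)]$ and $-V$ on $[f(l),r]$ have non-negative Schwarzian derivative. The fixed point equation gives $f^a(r)=\lambda r$, $f^b(l)=\lambda l$, and (5.1) on these intervals. The map $G$ is defined on $[l/\lambda,r]$, with values in $[0,r]\subset[f(l),r]$. So (5.1) extends $V$ to $(l/\lambda,r]$, and likewise $U$ to $[l,r/\lambda)$.

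Since $H\le0$ we have $U\le\lambda^{-\rho}U(0)$, that is, $P\le P(0)/\lambda<r/\lambda$. Likewise $Q>l/\lambda$. These are the only properties of $P$ and $Q$ used to derive (5.2), so we obtain a solution. Every step preserves the Pick class. □

## 6. PROOF OF EXISTENCE

Assume $a,b\ge\rho-1$ and take $r=1$.

**6.1. The parameter region.** Choose $\eta\in(0,1]$ with $\kappa(\lambda_1)(1+\eta)\le1$. Then choose $\lambda_0\in(0,\min(1/2,\lambda_1))$ with $\lambda_0^{\rho-1}<(\eta/(24\rho))^{\max(a,b)}$. For $(\lambda,t)$ in the rectangle $\Pi=[\lambda_0,\lambda_1]\times[-1,1]$, put $k=(\eta\lambda)^{-t}$. By Lemma 5.2, every admissible pair with parameters in $\Pi$ satisfies:

- **(i)** if $\lambda=\lambda_1$, then $\max(\mu,\nu)<\lambda^\rho$;
- **(ii)** if $\lambda=\lambda_0$, then $\max(\mu,\nu)>\lambda^\rho$ (use $\mu$ if $k\le1$ and $\nu$ if $k\ge1$);
- **(iii)** if $t=-1$, then $\nu<\lambda^{b+1}\le\lambda^\rho$;
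- **(iv)** if $t=1$, then $\mu<\lambda^{a+1}\le\lambda^\rho$.

**6.2. Definition of the operator.** Let $\mathcal K$ consist of the zero function and the Pick functions $F$ on $(-\infty,1)$ with $F(0)=0$ and $F\le1$. This set is convex. By (P1) it is compact for locally uniform convergence on $\mathbb C\setminus[1,\infty)$.

Let $M$ be the Möbius map taking $l/\lambda,\ l,\ r/\lambda$ to $-\infty,\ 0,\ 1$. Then
$$M(0)=\frac{\lambda(r-l)}{r-\lambda l}\ge\lambda>\lambda^\rho.$$
For $F\in\mathcal K$ let $F^\sharp=(1-\theta)F+\theta\,\mathrm{id}$, where $\theta\in[0,1)$ is minimal such that $F^\sharp(M(0))\ge\lambda^\rho$. Then $F^\sharp\in\mathcal K$ depends continuously on $(\lambda,t,F)$.

Given $(\lambda,t,F_U,F_V)\in\Pi\times\mathcal K^2$, put $U=A^\rho F_U^\sharp\circ M$ with $0<A\le r/\lambda$. Then $P<r/\lambda$. The number $P^a(\lambda r)$ is continuous and strictly increasing in $A$, and it tends to $0$ as $A\to0$. It exceeds $r$ for $A=r/\lambda$, since then $P(0)\ge r$. So exactly one $A$ gives $P^a(\lambda r)=r$, and this $A$ depends continuously on the data. Define $V$ from $F_V$ symmetrically. We obtain an admissible pair of Pick class.

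Let $\hat U$ be the linearizer of $H$, and define $\hat F_U$ by
$$\hat F_U\circ M=\nu\,\hat U/\hat U(0).$$
Since $\nu\hat U=\hat U\circ H<\hat U(0)$ on $I$, we have
$$\hat F_U\in\mathcal K,\qquad\hat F_U(M(0))=\nu.\tag{6.1}$$
The function $\hat F_U$ depends continuously on the data, because $\mathcal K$ is compact and the linearizer is unique. Define $\hat F_V$ symmetrically. Finally, let $(\hat\lambda,\hat t)$ be the point of $\Pi$ nearest to
$$\big(\lambda+\max(\mu,\nu)-\lambda^\rho,\ \ t+\mu-\nu\big).$$

**6.3. Proof of Theorem 2.6(1).** We have defined a continuous self-map of the compact convex set $\Pi\times\mathcal K^2$. It has a fixed point by the Schauder–Tychonoff theorem.

At this fixed point, (i) and (ii) show that $\lambda_0<\lambda<\lambda_1$. Hence $\max(\mu,\nu)=\lambda^\rho$. If $t=-1$, then (iii) gives $\mu>\nu$, so $\hat t>t$, a contradiction. Likewise (iv) excludes $t=1$. Therefore $\mu=\nu=\lambda^\rho$.

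Now (6.1) gives $F_U^\sharp=F_U=\hat F_U$, so $U$ is a multiple of the linearizer of $H$. The same holds for $V$ and $G$. Thus $(U,V)$ is a solution, and Proposition 5.4 completes the proof. □

## 7. PROOF OF NON-EXISTENCE

By symmetry, and since there are only finitely many $b<\rho-1$, it is enough to fix such a $b$ and to derive a contradiction from the existence of solutions with $a\to\infty$. Note that $\rho>2$.

Take $r=1$ and put $L=\log(1/\lambda)$. By Corollary 5.3, $L\to\infty$, and $k\le\lambda$ for large $a$. By (5.3),
$$\omega\le\bar\omega:=\frac1{\rho(1-\lambda)}<\frac12\qquad\text{on }(0,1].$$
Proposition 5.4 gives $\lambda<z_1$. So the intervals $[z_j,x_j]$, $1\le j\le a$, are disjoint subsets of $[\lambda,1]$. We use the functions
$$W=-V'/V,\qquad\Phi=V\circ P^{a-1},\qquad\Psi=U\circ Q^{b-1}.$$
With $w_0=Q(\lambda l)$ we have $\Psi\in\mathcal S(w_0,1)$, $\Psi(w_0)=0$ and $\Phi(x_1)=0$. Equations (5.1) read
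$$V(y)=\lambda^{-\rho}\Phi(P(\lambda y)),\qquad U(x)=\lambda^{-\rho}\Psi(Q(\lambda x)).\tag{7.1}$$
Also $Q'=|Q|W/\rho$, and Lemma 4.1(2) gives
$$W(y)\le\frac1{y+k/\lambda}+\frac1{1-y}.\tag{7.2}$$
In particular $yW(y)\le1/(1-y)$ for $0<y<1$.

**7.1. The variation of $V$.**

**Lemma 7.1.** $\log(V(0)/V(\lambda))=o(L)$.

*Proof.* Let $x\in(0,1]$, $w=Q(\lambda x)$ and $R=w/w_0\in(0,1)$. By (7.1), (7.2) and Lemma 4.1(3),
$$\rho\,\omega(x)=\frac{\lambda xW(\lambda x)}\rho\,|w|\frac{\Psi'(w)}{\Psi(w)}\le\frac1{\rho(1-\lambda)}\Big(\frac R{1-R}+R\Big).$$
Considering $R\le1/2$ and $R>1/2$ separately, we get $\omega(x)\le2R$. Since $R^\rho\le V(\lambda x)/V(0)$, this gives
$$\log\big(V(0)/V(\lambda x)\big)\le\rho\log(2/\omega(x)).$$

As $\prod_{j<a}\omega(x_j)=\lambda^\rho$ and all factors are less than $1$, there is $j$ with $a/2\le j<a$ and $\log(1/\omega(x_j))\le\rho L/\lfloor a/2\rfloor$. Hence $\log(V(0)/V(\lambda x_j))=o(L)$.

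Furthermore $\log(x_{i+1}/x_i)\le\bar\omega^iL$, so $\log(1/x_j)=o(L)$. By (7.2), $\log(V(\lambda x_j)/V(\lambda))\le2\log(1/x_j)=o(L)$. □

**7.2. The shape of $\Phi$.** For a monotone function $F$ put
$$\sigma_F(x)=1+\frac{xF''(x)}{F'(x)}=\frac{d\log|xF'(x)|}{d\log x}.$$

**Lemma 7.2.** $\displaystyle\int_{z_1}^{x_1}\sigma_\Phi^+\,\frac{dz}z=o(L)$.

*Proof.* Let $s=\sigma_{\log P}=\sigma_U-\rho\omega$. Then $s(0^+)=1$, and the chain rule reads
$$\sigma_{F\circ P}=s+\omega\cdot(\sigma_F\circ P).\tag{7.3}$$
Define
$$E(\theta)=\int_\lambda^1(s-\theta)^+\,\frac{dx}x.$$
By Lemma 4.1(1), $s\le1+2\lambda/(1-\lambda)$ on $(0,1]$, so $E(1)=o(L)$. Fix $\gamma\in(1/(\rho-1),1)$. We will show that
$$E(\gamma\theta)\le E(\theta)+o(L)\qquad(0<\theta\le1).\tag{7.4}$$

*Step 1.* Let $\omega_i=d\log P^i/d\log z\le\bar\omega^i$. Iterating (7.3) gives
$$\sigma_\Phi=\sum_{i=0}^{a-2}\omega_i\,(s\circ P^i)+\omega_{a-1}\,(\sigma_V\circ P^{a-1}).$$
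By (5.2) and Lemma 4.1(1), $\sigma_V\le2$ on $(0,1]$. Put $g=\sum_{i\le a-2}\omega_i\,(s-\theta)^+\circ P^i+2\omega_{a-1}$. The intervals $[z_j,x_j]$ are disjoint, so
$$\sigma_\Phi\le\frac\theta{1-\bar\omega}+g\quad\text{on }[z_1,x_1],\qquad\int_{z_1}^{x_1}g\,\frac{dz}z\le E(\theta)+2\bar\omega^{a-1}L.\tag{7.5}$$

*Step 2.* For $x,y\in(0,1]$ with $y<1$, equations (7.1) and (7.3) give
$$\begin{aligned}\sigma_U(x)&=\sigma_Q(\lambda x)+\lambda xQ'(\lambda x)\,(\Psi''/\Psi')(Q(\lambda x)),\\ \sigma_Q(y)&=\sigma_V(y)+(1-1/\rho)\,yW(y),\\ \sigma_V(y)&=s(\lambda y)+\omega(\lambda y)\,\sigma_\Phi(P(\lambda y)).\end{aligned}$$
By Lemma 4.1(1), $(\Psi''/\Psi')(w)\le2/|w|$ for $w_0<w<0$. Consequently
$$s(x)\le s(\lambda^2x)-\rho\,\omega(x)+\omega(\lambda^2x)\,\sigma_\Phi(P(\lambda^2x))+2\lambda xW(\lambda x).$$

Put $y_n=\lambda^{2n}x$ and $T(x)=\sum_{n\ge0}\rho\,\omega(y_n)$. For $n\ge1$ we have $P(y_n)\in(z_1,x_1)$. Also $1/(\rho(1-\bar\omega))\le\gamma$ for large $a$. Iterating the last inequality and using (7.5), we obtain
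$$s(x)\le1-(1-\gamma\theta)T(x)+\sum_{n\ge1}\omega(y_n)\,g(P(y_n))+2\sum_{n\ge0}\lambda y_nW(\lambda y_n).$$
All the series converge geometrically. The first two terms together are at most $\gamma\theta+(1-T)^+$. Integrate over $[\lambda,1]$. The intervals $\lambda^{2n}[\lambda,1]$ are disjoint, so
$$E(\gamma\theta)\le\int_\lambda^1(1-T)^+\frac{dx}x+\int_{z_1}^{x_1}g\,\frac{dz}z+2\log\frac{V(0)}{V(\lambda)}.$$

*Step 3.* Let $x\in[\lambda,1]$. Since $x\ge k$, one of the points $y=y_n$ lies in $[k,k/\lambda^2)$. By (5.2) and Lemma 4.1(3),
$$T(x)\ge\rho\,\omega(y)\ge\frac y{y+k}-\frac y{y+k/\lambda^2}\ge1-\frac ky-\frac{\lambda^2y}k.$$
The map $x\mapsto y$ is injective and preserves $dx/x$. Hence
$$\int_\lambda^1(1-T)^+\frac{dx}x\le\int_k^{k/\lambda^2}\Big(\frac ky+\frac{\lambda^2y}k\Big)\frac{dy}y\le2.$$
Together with (7.5) and Lemma 7.1, this proves (7.4).

By induction, $E(\gamma^n)=o(L)$ for each fixed $n$. By (7.5) the integral in the lemma is at most $2\gamma^nL+o(L)$, and $n$ is arbitrary. □

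**7.3. Proof of Theorem 2.6(2).** Lemma 7.2 gives $z|\Phi'(z)|\le e^{o(L)}z_1|\Phi'(z_1)|$ on $[z_1,x_1]$. Since $\Phi(x_1)=0$ and $\log(x_1/z_1)\le L$, we get $\Phi(z_1)\le e^{o(L)}z_1|\Phi'(z_1)|$. By (7.1) and Lemma 4.1(3),
$$W(0)=\lambda\,\frac{U'(0)}{\rho U(0)}\cdot\frac{z_1|\Phi'(z_1)|}{\Phi(z_1)}\ge\frac\lambda k\,e^{-o(L)}.$$

By (7.2), $W\le2/k$ on $[l,0]$, so $|Q(0)|\ge|Q(l)|/e\ge k/e$. Thus $Q'(0)\ge\lambda^{1+o(1)}$. By Lemma 4.1(1), $Q'\ge e^{-2}Q'(0)$ on $[l,0]$. Therefore
$$\lambda^{\rho-1}=(Q^b)'(\lambda l)\ge\lambda^{b+o(1)}.$$
Since $\lambda\to0$, this contradicts $b<\rho-1$. □

## 8. PROOF OF HYPERBOLICITY

By symmetry we may assume $a\ge b\ge\rho-1$, with $a$ large. Fix a solution of Pick class, scaled so that $r-l=1$. Constants depend only on $\rho$. *Exponentially small* means $O(q^a)$ for some $q<1$.

**8.1. Definition of the operator.** Let $\Omega$ be the disc with diameter $(l-\frac14,r+\frac14)$, and write
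$$U(x)=U'(0)\int_l^xe^{g_U},\qquad V(x)=|V'(0)|\int_x^re^{g_V}.$$
Our coordinates are $(\log|l|,\log r,\log U'(0),\log|V'(0)|,g_U,g_V)$. Here $g_U,g_V$ range over the bounded holomorphic functions on $\Omega$ which are real on the real axis and vanish at $0$. We write a complexified tangent vector as $\xi=(\xi_l,\xi_r,\xi_U,\xi_V,w_U,w_V)$ and use the maximum norm.

Put $\varepsilon=\lambda/\min(|l|,r)$ if $b>\rho-1$, and $\varepsilon=\lambda$ if $b=\rho-1$. By Corollary 5.3, $\varepsilon$ is exponentially small. In the first case this uses $(\rho-1)/b\le(\rho-1)/\lfloor\rho\rfloor<1$. In the second case $\rho\ge2$, and the same corollary gives
$$(1-o(1))\lambda\le|l|\le C\lambda.\tag{8.1}$$
By (5.2) and (P1), $g_U$ and $g_U'$ are $O(\varepsilon)$ on $\Omega$. The same holds for $g_V$ if $b>\rho-1$. For $b=\rho-1$, see (8.6).

By Lemma 4.1(1), $G'=O(\lambda^\rho)$ on $[r,r/\lambda]$. So for $j\le a$,
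$$P^j(r)\le G(r/\lambda)=r(1+O(\lambda^{\rho-1})).$$
Let $\Delta\supset\lambda\Omega$ be the disc with diameter $(l/2,r)$. By (P2), the sets $P^j(\Delta)$, $1\le j\le a$, lie in the right half-plane and at distance at least $1/8$ from $\partial\Omega$. The symmetric statement holds for $Q$.

Keeping $\lambda$ frozen at its value for the solution, define
$$T(U,V)=\big(\lambda^{-\rho}\,U\circ Q^b(\lambda\,\cdot),\ \ \lambda^{-\rho}\,V\circ P^a(\lambda\,\cdot)\big).$$
The preceding inclusions persist if $\lambda\Omega$ is slightly enlarged. So $T$ is analytic near the solution and has compact derivative. Nearby Lorenz maps are renormalizable of type $(a,b)$, because the inequalities in Proposition 5.4 are strict. The operator $\mathcal R_{a,b}$ is $T$ followed by the rescaling which restores $l$.

The rescaled copies of the solution form a curve of fixed points of $T$. This curve is transverse to $\{\xi_l=0\}$. Hence *the spectrum of $D\mathcal R_{a,b}$ is that of $DT$ with one copy of the eigenvalue $1$ removed.* We write $\hat\xi=DT\,\xi$.

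**8.2. Computing the derivative.** Let $\delta$ denote variation in the direction $\xi$. For fixed $y\in\Delta$ put
$$y_j=P^j(y),\qquad e_j=\frac{-l}{y_j-l},\qquad\eta_j=\delta\log y_j-\xi_l,\qquad\eta_0=-\xi_l.$$
Also put $\beta_U=\xi_U-(\rho-1)\xi_l$ and $E_U=\|w_U\|+\varepsilon\|\xi\|$.

**Lemma 8.1.** *For $y\in\Delta$ and $j<a$ we have $\eta_{j+1}=O(\|\xi\|)$ and*
$$\rho\,\eta_{j+1}=\beta_U+(1-e_j)\eta_j+O(E_U),$$
$$\delta\log(P^a)'(y)=\sum_{j<a}\big(\eta_{j+1}-(1-e_j)\eta_j\big)+O(aE_U).$$

*Proof.* Let $B(y)$ be the mean of $e^{g_U}$ over the segment from $l$ to $y$. Then
$$y_{j+1}^\rho=U'(0)(y_j-l)B(y_j),\qquad P'(y_j)=\frac{y_{j+1}}{\rho(y_j-l)}\cdot\frac{e^{g_U(y_j)}}{B(y_j)}.\tag{8.2}$$
We have $\delta\log(y_j-l)=\xi_l+(1-e_j)\eta_j$. The variations of $g_U(y_j)$ and $\log B(y_j)$ are $O(E_U+\varepsilon|\eta_j|)$. Moreover $|1-e_0|\le3$, and $|1-e_j|\le1$ for $j\ge1$ because $\operatorname{Re}y_j>0$. So the recursion obtained from the first formula in (8.2) contracts for $j\ge1$, which bounds $\eta_j$. Both assertions follow. □

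The new pair $(\hat U,\hat V)=T(U,V)$ has $\hat V'=\lambda^{-\rho}(V'\circ G)G'$, and the zero $\hat r$ of $\hat V$ solves $P^a(\lambda\hat r)=r$. Hence
$$\begin{aligned}\delta\log\hat V'(z)&=\xi_V+w_V(G(z))+g_V'(G(z))\,\delta G(z)+\delta\log(P^a)'(\lambda z),\\ \lambda^\rho\hat\xi_r&=\xi_r-\xi_l-\eta_a|_{y=\lambda r}.\end{aligned}\tag{8.3}$$
The left side of the first line equals $\hat\xi_V+\hat w_V(z)$.

**8.3. Counting eigenvalues.** Split the tangent space as $\mathbb C^2\oplus Y$, where the first summand carries $(\xi_l,\xi_r)$. Put $K_\sigma=\operatorname{diag}(\sigma,1)$ and $M=K_{\lambda^\rho}DT$.

Let $M_0$ be an operator of finite rank whose upper left $2\times2$ block is invertible. Its *reduced map* $\Lambda:Y\to Y$ is defined as follows. Given $y$, choose $x$ so that the first component of $M_0(x,y)$ vanishes, and let $\Lambda y$ be the second component. Put $M_t=(1-t)M_0+tM$.

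**Lemma 8.2.** *Suppose $M_t-\tau K_\sigma$ is injective for all $t\in[0,1]$, $\sigma\in[0,\lambda^\rho]$ and $|\tau|=R>0$. Then $DT$ has no eigenvalue on the circle $|\tau|=R$, and it has exactly two more eigenvalues outside this circle than $\Lambda$ does.*

*Proof.* The compact operators $K_{\lambda^\rho}^{-1}M_t$ have no spectrum on the circle. So the number of their eigenvalues outside it is independent of $t$.

For $t=0$ we may restrict to a finite dimensional space $\mathbb C^2\oplus Y_0$ containing the range of $M_0$. There the polynomial $\det(M_0-\tau K_\sigma)$ has degree $2+\dim Y_0$ for $\sigma>0$. For $\sigma=0$ it is a non-zero multiple of $\det(\Lambda-\tau)$. The number of its zeros inside the circle does not depend on $\sigma$. □

**8.4. The case $b>\rho-1$.** In this subsection $e_j$ refers to the orbit $z_j$ of $y=0$. Thus $e_0=1$, and $e_j\in[|l|,1]$ decreases with $j$. Define
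$$h_1=1/\rho,\qquad\rho h_{j+1}=1+(1-e_j)h_j,\qquad h=h_a,\qquad m=h_a+\sum_{j=1}^{a-1}e_jh_j.$$
Then $1/\rho\le h_j\le1/(\rho-1)$. Let $h'$, $m'$ and $\beta_V=\xi_V-(\rho-1)\xi_r$ be the symmetric quantities for $Q^b$. Put $E=\|w_U\|+\|w_V\|+\varepsilon\|\xi\|$.

By Lemma 8.1, at $y=0$ we have $\eta_j=h_j\beta_U+O(E)$ and $\delta\log(P^a)'(0)=m\beta_U+O(aE)$. The disc $\Delta$ contains $\{|y|<\lambda/(2\varepsilon)\}$. So the Schwarz lemma gives $\eta_a|_{y=\lambda r}=\eta_a|_{y=0}+O(\varepsilon\|\xi\|)$. Also, the first line of (8.3) is $O(a\|\xi\|)$ on $|z|<1/(2\varepsilon)$, so the Schwarz lemma bounds $\hat w_V$ on $\Omega$. By symmetry we arrive at
$$\begin{aligned}\lambda^\rho\hat\xi_r&=\xi_r-\xi_l-h\beta_U+O(E),&\hat\xi_V&=\xi_V+m\beta_U+O(aE),\\ \lambda^\rho\hat\xi_l&=\xi_l-\xi_r-h'\beta_V+O(E),&\hat\xi_U&=\xi_U+m'\beta_V+O(aE),\\ \hat w_U,\ \hat w_V&=O(a\varepsilon\|\xi\|).\end{aligned}\tag{8.4}$$

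Define $M_0$ by dropping the error terms. Put
$$d=\xi_l-\xi_r,\qquad p=\frac1h+\frac1{h'}-\rho+1\in[\rho-1,\rho+1].$$
The first component of $M_0\xi$ vanishes exactly when $\beta_U=-d/h$ and $\beta_V=d/h'$. In that case $\xi_U-\xi_V=-pd$. These relations determine $\xi_l,\xi_r$ from $\xi_U,\xi_V$, so the upper left block is invertible. On the coordinates $(\xi_U,\xi_V)$, the reduced map fixes the line $\xi_U=\xi_V$ and multiplies $\xi_U-\xi_V$ by
$$\tau_*=1-\frac1p\Big(\frac mh+\frac{m'}{h'}\Big)\le1-\frac2{\rho+1}.$$
So its eigenvalues are $1$, $\tau_*$ and $0$.

**Lemma 8.3.** *For large $a$ we have $|\tau_*|<1-2a^4\varepsilon$ if $b<2\rho-1$, and $\tau_*<-1-2a^4\varepsilon$ if $b\ge2\rho-1$.*

*Proof.* We have $m+m'\ge((a-1)|l|+(b-1)r)/\rho\ge(b-1)/\rho$. So $\tau_*<-2$ once $b$ exceeds a constant. It remains to treat each fixed $b$ as $a\to\infty$.

By Corollary 5.3, $k\asymp\lambda^{(\rho-1)/b}$ is then exponentially small. The points $Q^j(0)$ are $O(k)$, so
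$$1/h'=\rho+O(k),\qquad m'/h'=b+O(k).$$
Since $U(r)=P(r)^\rho\to1$ and $g_U\to0$, we have $U'(0)\to1$. Hence $z_1\asymp k^{1/\rho}$ and $z_2\asymp k^{1/\rho^2}$. This gives $e_1\asymp k^{1-1/\rho}$ and $e_2\asymp k^{1-1/\rho^2}$. In particular $ae_2=o(e_1)$.

By (8.2), $\omega(x)=(1+O(\varepsilon))\,x/(\rho(x-l))$. As $x_j>z_j$, this gives
$$\lambda^\rho=\prod_{j<a}\omega(x_j)\ge c\,\rho^{-a}\lambda/k.$$
So $\rho^{-a}=O(k)$.

The numbers $n_j=1/(\rho-1)-h_j$ satisfy $\rho n_{j+1}=n_j+e_jh_j$. Thus $n_a=O(\rho^{-a}+e_2)=O(e_2)$. It follows that $p=\rho+O(e_2)$ and $m/h=1+(1-1/\rho)e_1+o(e_1)$. Therefore
$$\tau_*=1-\frac{b+1}\rho-\frac{\rho-1}{\rho^2}\,e_1+o(e_1).\tag{8.5}$$
This settles the case $b\ne2\rho-1$. If $b=2\rho-1$, then $\lambda=O(k^2)$, so $\varepsilon=O(k)$ and $a^4\varepsilon=o(e_1)$. The claim again follows from (8.5). □

We now check the hypothesis of Lemma 8.2 for $R=1\pm a^4\varepsilon$. Suppose $(M_t-\tau K_\sigma)\xi=0$ with $\|\xi\|=1$ and $|\tau|=R$. The last line of (8.4) gives $E=O(a\varepsilon)$. Since $\sigma\le\varepsilon$ and $m,m'=O(a)$, the other lines give
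$$\beta_U=-d/h+O(a\varepsilon),\qquad\beta_V=d/h'+O(a\varepsilon),$$
$$(\tau-\tau_*)\,d=O(a^2\varepsilon),\qquad(\tau-1)\xi_U,\ (\tau-1)\xi_V=O(a|d|+a^2\varepsilon).$$
Both $|\tau-1|$ and $|\tau-\tau_*|$ are at least $a^4\varepsilon$, and one of them is at least $1/(\rho+1)$. In either case $d=O(a^{-2})$ and $\xi_U,\xi_V=O(1/a)$. Then $\xi_l$ and $\xi_r$ are $O(1/a)$ as well, which contradicts $\|\xi\|=1$.

By Lemmas 8.2 and 8.3, $DT$ has exactly one eigenvalue between the two circles. This must be the trivial eigenvalue $1$. Outside the larger circle it has two eigenvalues if $b<2\rho-1$, and three otherwise. This proves Theorem 2.6(3) for $b>\rho-1$.

**8.5. The case $b=\rho-1$.** Here $V$ is not close to an affine map, and one more coordinate is needed. By (8.1), $s=\lambda/|l|$ lies in $[c,1+o(1)]$, and $r=1-O(\lambda)$. We write $\approx$ for equality up to an exponentially small error. For variations, $\approx$ allows an error $O(q^a\|\xi\|+a\|w_U\|)$ with $q<1$.

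*The map $P$.* As in Lemma 8.3, $U'(0)\to1$, so $P(l/2)\asymp\lambda^{1/\rho}$. By (P2), $e_j=O(\lambda^{1-1/\rho})$ on $\Delta$ for $j\ge1$. By Lemma 4.1(1) and (P2), $G=r+O(\lambda^\rho)$ on $\Omega$. Multiplying the second formula of (8.2) over $j<a$ shows that $(P^a)'(y)$ equals $\rho^{-a}y_a/(y-l)$, up to a factor $\approx1$. Since $V'$ is a multiple of $(V'\circ G)G'$, we get
$$g_V(z)\approx-\log(1+sz)\tag{8.6}$$
on $\Omega$, and also on a slightly larger disc.

Put $\chi(z)=sz/(1+sz)$. For $y=\lambda z$ with $z\in\Omega$, Lemma 8.1 gives
$$\eta_a\approx\frac{\beta_U}{\rho-1},\qquad\delta G\approx\frac{\xi_U}{\rho-1},\qquad\delta\log(P^a)'(\lambda z)\approx\frac{\beta_U}{\rho-1}+\xi_l\chi(z).$$
Inserting this in (8.3), we obtain
$$\lambda^\rho\hat\xi_r\approx\xi_r-\frac{\xi_U}{\rho-1},\qquad\hat\xi_V\approx\xi_V+w_V(1)+\frac{\xi_U}{(\rho-1)(1+s)}-\xi_l,\qquad\hat w_V\approx\xi_l\chi.\tag{8.7}$$

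*The map $Q$.* We have $\delta\log V(0)\approx\xi_V+\xi_*$, where
$$\xi_*=\vartheta\,\xi_r+\frac s{\log(1+s)}\int_0^1\frac{w_V(z)}{1+sz}\,dz,\qquad\vartheta=\frac s{(1+s)\log(1+s)}\in(0,1).$$
For $z\in\Omega$ and $j\le b$, the points $Q^j(\lambda z)$ are $O(\lambda)$ and their variations are $O(\lambda\|\xi\|)$. So, up to $O(\lambda\|\xi\|)$, the variations of $\log V$ and $\log V'$ at these points equal those at $0$. Using $Q=-V^{1/\rho}$ and the symmetric form of (8.3), we obtain
$$\lambda^\rho\hat\xi_l\approx\xi_l-\frac{\xi_V+\xi_*}\rho,\qquad\hat\xi_U\approx\xi_U+b\Big(\frac{\xi_V+\xi_*}\rho-\xi_*\Big),\qquad\hat w_U=O(\lambda\|\xi\|).\tag{8.8}$$

*The reduced map.* Define $M_0$ by (8.7) and (8.8) without the errors. The first component of $M_0\xi$ vanishes exactly when
$$\xi_U=(\rho-1)\xi_r,\qquad\xi_V=\rho\,\xi_l-\xi_*.$$
So the upper left block is invertible. The range of $\Lambda$ lies in the space where $w_U=0$ and $w_V=\zeta\chi$ with $\zeta\in\mathbb C$. On this space $\xi_*=\vartheta\xi_r+(1-\vartheta)\zeta$, and the displayed relations let us use $(\xi_r,\xi_l,\zeta)$ as coordinates.

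Since $b=\rho-1$, the map $\Lambda$ sends $\zeta$ to $\xi_l$ and sends $\xi_r$ to $\xi_r+\xi_l-\xi_*$. Hence it multiplies $\zeta-\xi_r$ by $1-\vartheta$. On the invariant plane $\zeta=\xi_r$ it sends $\xi_V$ to $(\rho-1)\xi_l$, so it acts by $(\xi_r,\xi_l)\mapsto(\xi_l,\xi_l)$. The eigenvalues of $\Lambda$ are therefore $1$, $0$ and $1-\vartheta$.

As $s$ stays in a compact subset of $(0,\infty)$, we can fix a small $c_0>0$ such that $M_0-\tau K_0$ has a uniformly bounded inverse on the circles $|\tau|=1\pm c_0$, with $1-\vartheta<1-2c_0$. Suppose $\xi$ is a unit vector in the kernel of $M_t-\tau K_\sigma$, with $\tau$ on one of these circles. Then $\|w_U\|=O(\lambda)$ by (8.8). Hence $(M_0-\tau K_0)\xi=o(1)$, which is impossible for large $a$.

So Lemma 8.2 applies to both circles. The only eigenvalue of $DT$ between them is the trivial one, and exactly two eigenvalues lie outside. This completes the proof of Theorem 2.6(3). □
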